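# The breakdown field of moving Néel walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moving Néel walls in the thin-film model of Capella, Melcher and Otto were known to exist and be stable only for small applied fields. Capella, Melcher, Morales and Plaza asked whether they are lost at a threshold field. We show that they are. For weak damping or soft films the threshold lies strictly below the field at which the domains become unstable. We find its sharp asymptotics and construct nonlinearly stable walls below it. In the opposite regime, stable walls persist up to the instability of the domains. For all parameters, walls exist up to half that field.

## 1. Introduction

Capella, Melcher and Otto [1] derived the following thin-film limit of the Landau–Lifshitz–Gilbert equation:
$$\Phi_{tt}+\nu\Phi_t-Q\Phi_{xx}+\cos\Phi\,(1+\Lambda)\sin\Phi=H\sin\Phi,\qquad \Lambda=(-\partial_x^2)^{1/2}.\tag{1}$$
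Here $Q>0$ is the rescaled quality factor, $\nu>0$ is the damping, and $H$ is the field along the easy axis. The phase used in [1–4] is $\theta=\Phi-\pi/2$, and [2–4] take $Q=1$. The two domains $\Phi=0,\pi$ are linearly stable for $|H|<1$. One of them is unstable for $|H|>1$.

A **wall** of speed $c$ is a solution $\phi(x-ct)$ of (1) with
$$0<\phi<\pi,\qquad \phi(-\infty)=0,\qquad \phi(+\infty)=\pi,\qquad \sin\phi\in L^2,\qquad \phi'\in H^2 .$$
Monotonicity is not assumed. A wall is **subsonic** if $c^2<Q$. It is **stable** if there are $C,\omega>0$ with the following property. Whenever $e_0=\|\Phi(0)-\phi\|_{H^1}+\|\Phi_t(0)+c\phi'\|_{L^2}$ is small enough, the solution of (1) is global and, for some $|s|\le Ce_0$,
$$\|\Phi(t)-\phi(\cdot-ct-s)\|_{H^1}+\|\Phi_t(t)+c\phi'(\cdot-ct-s)\|_{L^2}\le Ce_0e^{-\omega t}.$$

**Known results.** The energy-minimizing static wall is unique up to translation [1, 5] and stable [2]. For sufficiently small $H$, moving walls exist [1] and are stable [3], with an unspecified smallness condition that depends on the parameters. Small time-periodic fields are treated in [4]. For thick layers, governed by a different equation, Melcher [6] obtained moving walls by perturbing Walker's explicit solution. All these results on moving walls are perturbative. In [3, §8] it is posed as an open problem whether existence or stability is lost at a threshold field.

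**New results.** The answer is governed by
$$\eta=\min\{Q,\ \nu\sqrt Q\}.$$

**Theorem 1 (sharp breakdown field).** *Let $\gamma\in(0,1)$ and $K_0\ge1$. There is $\eta_0>0$ such that the following hold for $Q,\nu\in(0,K_0]$ with $\eta\le\eta_0$.*

*(a) If $|H|\le 1-\exp(-(1-\gamma)\log^2\eta)$, there is a stable subsonic wall.*

*(b) If $|H|\ge 1-\exp(-(1+\gamma)\log^2\eta)$, there is no wall with $c^2\le Q$. If also $\nu\le\eta_0$, there is no wall of any speed.*

For the equation of [3], walls therefore cease to exist at
$$|H|=1-\exp\big(-(1+o(1))\log^2\nu\big)\qquad(\nu\to0),$$
while both domains are still stable.

**Theorem 2 (all parameters).** *There is an absolute constant $H_0>0$ such that, for all $Q,\nu>0$:*

*(a) a subsonic wall exists if $|H|<1/2$;*

*(b) a stable subsonic wall exists if $|H|\le H_0$;*

*(c) no wall exists if $|H|>1$.*

**Theorem 3 (large $\eta$).** *There is an absolute constant $\eta_1$ such that, if $\eta\ge\eta_1$, a stable subsonic wall exists for every $|H|<1$.*

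We do not prove uniqueness, or describe the window between the two bounds in Theorem 1. For intermediate $\eta$ we prove only Theorem 2.

Breakdown is caused by the stray field. Without $\Lambda$, a rescaling of $2\arctan e^x$ is a wall for every $H$. The following heuristic explains Theorem 1. For $H$ near $1$, the wall is preceded by a tail $A|x|^{-1/2}$ reaching to $|x|\approx(1-H)^{-1}$. Its amplitude obeys $dA/d\log|x|=A^3/\pi$. A core of width about $\eta$ forces the initial value $A^2=\pi/(2\log^2\eta)$. Hence $A$ blows up at $\log|x|=\log^2\eta$.

## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$, and set $\langle x\rangle=(1+x^2)^{1/2}$ and $x_-=\max(-x,0)$. The letters $C$ and $k$ denote large and small positive constants. By the symmetry $\phi\mapsto\pi-\phi(-\cdot)$ we assume $H\ge0$.

Put $m=\sin\phi$, $n=\cos\phi$, $p=\phi'$, $\epsilon=Q-c^2$ and $\beta=-\nu c$. The profile equation is
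$$-\epsilon\phi''+\beta\phi'+n(1+\Lambda)m=Hm,\tag{2}$$
with $(\epsilon,\beta)$ on the parabola $\epsilon+\beta^2/\nu^2=Q$. Multiplying by $p$ and integrating gives
$$\beta\|p\|^2=2H.\tag{3}$$

We use $\Lambda u(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(x)-u(y)}{(x-y)^2}dy$. By interpolation, $\|p\|_\infty+\|\Lambda m\|_\infty\le C\|\phi''\|_\infty^{1/2}$. Inserting this in (2) gives, for $H\le1$ and $\epsilon\ne0$,
$$\|p\|_\infty+\|\Lambda m\|_\infty\le C\big((1+\beta)|\epsilon|^{-1}+|\epsilon|^{-1/2}\big).\tag{4}$$
Harmonic extension gives, for $0<|\alpha|<1$,
$$\Lambda x_-^\alpha=\alpha\cot(\pi\alpha)\,|x|^{\alpha-1}\qquad(x<0),\tag{5}$$
where $x_-^\alpha=0$ for $x>0$. We also need the Hardy inequality
$$\int\frac{v^2}{\langle x\rangle}\le C\Big(\langle\Lambda v,v\rangle+\int_0^\infty v^2\Big).\tag{6}$$
To prove it, integrate $v(x)^2\le2(v(x)-v(y))^2+2v(y)^2$ against $(x-y)^{-2}$ over $x<0$, $y>1$.

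Suppose $\phi=\pi/2$ only at $x=0$. Put $\rho=\min(\phi,\pi-\phi)$, as in [5], and $\sigma=-\operatorname{sgn}x$. For $x\neq0$, equation (2) reads
$$\mathcal N(\rho):=-\epsilon\rho''+\beta\rho'+\cos\rho\,(1+\Lambda)m-\sigma Hm=0,\qquad m=\sin\rho.\tag{7}$$
Unlike (2), this equation allows comparison arguments, because $\cos\rho\ge0$.

Finally we record a Hamiltonian inequality in the spirit of [7]. For $m\in H^2$, antisymmetry of the Hilbert transform and two integrations by parts give
$$\Gamma(x):=\int_{-\infty}^xm'\Lambda m=-\frac1\pi\iint_{y<x<z}\frac{m'(y)m'(z)}{z-y}=\frac2\pi\iint_{y<x<z}\frac{(m(x)-m(y))(m(x)-m(z))}{(z-y)^3}.$$
Suppose $\beta\ge0$, and that $0\le\rho\le\pi/2$ and $\mathcal N(\rho)\rho'\le0$ on $x<0$. Integrating and using $1-\cos\rho\le m^2$, we obtain
$$\tfrac\epsilon2\rho'(x)^2\ge(\tfrac12-H)m(x)^2+\Gamma(x)\qquad(x\le0).\tag{8}$$

## 3. A criterion for nonlinear stability

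The linearization of (2) is $S+\beta\partial_x$, where
$$Su=-\epsilon u''+n(1+\Lambda)(nu)-\big(m(1+\Lambda)m+Hn\big)u .$$
The operator $S$ is symmetric, and $Sp=-\beta p'$. Write $S[u]=\langle Su,u\rangle$.

**Proposition 4.** *A subsonic wall is stable if*
$$S[f]\ge k\|f\|_{H^1}^2\quad\text{for all } f\in H^1 \text{ with } f\perp p.\tag{9}$$

*Proof.* The nonlinearity in (1) is a smooth map $\phi+H^1\to L^2$ with linear growth, and it is Lipschitz on bounded sets. So (1) is globally well posed in $(\phi+H^1)\times L^2$. By density we may compute with solutions having one more derivative.

Work in the frame $z=x-ct$. While $\Phi$ is near a translate of $\phi$, choose $s(t)$ so that $\Phi(z+s,t)=\phi+u$ with $u\perp p$. Put $v=\Phi_t(z+s,t)$ and $e=\|u\|_{H^1}+\|v\|$. Then
$$u_t=v+\dot s(p+u'),\qquad v_t=(2c+\dot s)v'-\nu v-Su-\beta u'+O_{L^2}(e^2).$$
Orthogonality gives $|\dot s|\le C\|v\|$. Define
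$$P=\langle v-2cu',p\rangle,\qquad \mathcal F=\|v\|^2+S[u]+\nu\langle u,v\rangle+\tfrac{\nu^2}2\|u\|^2 .$$
Using $Sp=-\beta p'$, $\beta=-\nu c$ and $\langle Su,u'\rangle=O(e^2)$, we find $\dot P=-\nu P+O(e^2)$. Up to errors $O(e^3)$, we also have
$$\begin{aligned}
\tfrac d{dt}\|v\|^2&=-2\nu\|v\|^2-2\langle Su,v\rangle-2\beta\langle u',v\rangle,\\
\tfrac d{dt}S[u]&=2\langle Su,v\rangle+2\beta\dot s\langle u',p\rangle,\\
\nu\tfrac d{dt}\langle u,v\rangle&=\nu\|v\|^2+\nu\dot s\langle v,p\rangle+2\beta\langle u',v\rangle-\nu^2\langle u,v\rangle-\nu S[u],\\
\tfrac{\nu^2}2\tfrac d{dt}\|u\|^2&=\nu^2\langle u,v\rangle .
\end{aligned}$$
Hence
$$\dot{\mathcal F}=-\nu(\|v\|^2+S[u])+\nu\dot sP+O(e^3).$$
By (9), for a large constant $B$ the functional $\mathcal G=\mathcal F+BP^2$ is comparable to $e^2$ and satisfies $\dot{\mathcal G}\le-k\mathcal G+C\mathcal G^{3/2}$. So for small data $e$ stays small and decays exponentially. The same holds for $\dot s$. ∎

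We shall verify (9) as follows. Suppose $n$ vanishes only at $0$ and $p(0)\ne0$. Every $f\perp p$ in $H^1$ has the form $f=u-\langle u,p\rangle p/\|p\|^2$ with $u(0)=0$. Since $S[p]=0$,
$$S[f]=S[u]-2\beta\,\frac{\langle u,p\rangle\langle u',p\rangle}{\|p\|^2}.\tag{10}$$
By density it suffices to bound this below by $k\|u\|_{H^1}^2$ for $u\in C_c^\infty(\mathbb R\setminus\{0\})$. Put $w=u/n$ and $v=nu$. Eliminate $(1+\Lambda)m$ from $S$ using (2), and integrate $-\epsilon p'(m/n)u^2$ by parts. The result is
$$S[u]=\epsilon\|nw'\|^2+\epsilon\|pu\|^2+\langle(1+\Lambda)v,v\rangle+\int\frac{\beta mp-H}{n}\,u^2.\tag{11}$$
For $\beta=H=0$ this gives the Hessian bound of [1].

## 4. Walls from an obstacle problem

Fix $[\beta_0,\beta_1]\subset[0,\nu\sqrt Q)$ and let $\epsilon=Q-\beta^2/\nu^2$. Consider obstacles $\Omega=\Omega_\beta(x)$, continuous in $(\beta,x)$ and bounded in $H^1$, such that:

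- $\Omega(0)=\pi/2$, and $0<\Omega<\pi/2$ elsewhere;
- $\Omega^*=\sup_\beta\Omega_\beta\in L^2$;
- on $\mathbb R\setminus\{0\}$, the distribution $\Omega''$ is bounded above by a function whose $L^2$ norm is bounded uniformly in $\beta$.

Let $Y=H^1(\mathbb R)\cap H^2(\mathbb R\setminus\{0\})$ and $J(\rho)=\rho'(0+)^2-\rho'(0-)^2$.

**Lemma 5.** *There are $\beta\in[\beta_0,\beta_1]$ and $\rho\in Y$, with $\rho(0)=\pi/2$ and $0\le\rho\le\Omega$, such that*
$$\mathcal N(\rho)\le0\ \text{ a.e.},\qquad \mathcal N(\rho)=0\ \text{ a.e. on }\{\rho<\Omega\}.\tag{12}$$
*Moreover, $J>0$ implies $\beta=\beta_1$, and $J<0$ implies $\beta=\beta_0$.*

*If the contact set $\{\rho=\Omega\}$ has measure zero, then $\rho>0$ and*
$$\tfrac\epsilon2J=2H-\beta\|\rho'\|^2.\tag{13}$$
*If in addition $J=0$, then the function equal to $\rho$ for $x<0$ and to $\pi-\rho$ for $x\geq0$ is a subsonic wall.*

*Proof.* Let $\mathcal L=-\epsilon\partial^2+\beta\partial+1$. Then $\mathcal L\Omega\ge-g$ away from $0$, with $g\geq0$ bounded in $L^2$. For each $f\in L^2$ there is a unique $u\in Y$ with
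$$u(0)=\tfrac\pi2,\qquad 0\le u\le\Omega,\qquad \mathcal Lu\le f\text{ on }\{u>0\},\qquad \mathcal Lu\ge f\text{ on }\{u<\Omega\},$$
and it satisfies $\|u\|_Y\le C(1+\|f\|)$. To see this, let $\vartheta(t)=\min(1,t_+)$ and solve on each half-line the monotone problem
$$\mathcal Lu_j=f-(|f|+g)\vartheta(j(u_j-\Omega))+|f|\vartheta(-ju_j),\qquad u_j(0)=\pi/2.$$
We have $|\mathcal Lu_j|\le2|f|+g$, and the maximum principle gives $-1/j\le u_j\le\Omega+1/j$. Let $j\to\infty$. Uniqueness follows by testing with the difference of two solutions.

The set $\mathcal C=\{0\le\rho\le\Omega^*,\ \|\rho'\|\le R\}$ is convex and compact in $L^2$. For $(\rho,\beta)\in\mathcal C\times[\beta_0,\beta_1]$, let $u$ correspond to
$$f=\rho-\cos\rho\,(1+\Lambda)\sin\rho+\sigma H\sin\rho.$$
Then $\|u'\|^2\le C\|u\|\|u\|_Y\le C(1+R)$, so $u\in\mathcal C$ if $R$ is large. Let $\tilde\beta$ be the point of $[\beta_0,\beta_1]$ nearest to $\beta+J(u)$. The map $(\rho,\beta)\mapsto(u,\tilde\beta)$ is continuous, by weak compactness in $Y$ and uniqueness. Schauder's theorem gives a fixed point, which has the stated sign properties for $J$.

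At the fixed point $m\in H^2(\mathbb R)$, because $\cos\rho(0)=0$. Almost everywhere on $\{\rho=0\}$ we have both $\mathcal N(\rho)\ge0$ and $\mathcal N(\rho)=\Lambda m<0$. So this set is null, which proves (12).

If the contact set is null, $\rho$ solves (7) classically. At a zero of $\rho$ we would have $\rho'=0$, $\rho''\ge0$ and $\Lambda m<0$, which is impossible. Multiplying (7) by $\rho'$ gives (13). If $J=0$, the unfolded function is $C^1$ and solves (2). Its further regularity follows from (2). ∎

### Proof of Theorem 2(a)

The case $H=0$ is in [1, 5], so let $0<H<1/2$. Take $\beta_0=0$, and take $\beta_1$ so close to $\nu\sqrt Q$ that
$$(1-2H)/\epsilon(\beta_1)>(2/\beta_1+1/\beta_1^2)^2 .$$
Apply Lemma 5 with $\Omega=\arcsin M$, where $M=(1+x^2/N^2)^{-1}$ and $N$ is large. Constants below do not depend on $N$. We have $|\Omega'|+|\Omega''|+|\Lambda M|\le CM/N$.

Almost everywhere on the contact set, $\rho'=\Omega'$, $\rho''=\Omega''$ and $\Lambda m\ge\Lambda M$. For $x>0$ this gives $\mathcal N(\rho)\ge(H-C/N)M>0$. By (12), that part of the contact set is null.

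Suppose there is a contact point $x<0$. Almost everywhere, either $\rho''=\Omega''$ or $\mathcal N(\rho)=0$. So the proof of (4) gives $\|\rho'\|_\infty\le C$. For $s,t>0$,
$$0\le m(x)-m(x-s)\le\min(M(x),Cs),\qquad m(x)-m(x+t)\ge M(x)-M(x+t).$$
Integrating in $s$, we get
$$\Gamma(x)\ge-C\int_0^\infty\min\Big(\frac{M(x)}{t^2},\frac1t\Big)\big(M(x+t)-M(x)\big)_+\,dt .$$
Put $R=N+|x|$, so that $M(x)\asymp N^2/R^2$. For $t\le R/2$ use $|M(x+t)-M(x)|\le CM(x)t/R$. For $t>R/2$ use $\int M=\pi N$. This yields $\Gamma(x)\ge-CM(x)^2N^{-1}\log N$.

Inequality (8) applies, because $\Omega'\ge0$ on $x<0$. Since $\rho'(x)=\Omega'(x)$, it gives $\frac12-H\le CN^{-1}\log N$. This is false for large $N$, so the contact set is null.

By (13), $J<0$ is impossible at $\beta=0$. Suppose $J>0$. Then $\beta=\beta_1$ and $\|\rho'\|^2\le1/\beta$. On $x>0$ we have $-\epsilon\rho''+\beta\rho'=q$, where $|q|\le2+\sqrt x\,\|\rho'\|\,|\Lambda m|$. Therefore
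$$|\rho'(0+)|=\Big|\frac1\epsilon\int_0^\infty e^{-\beta x/\epsilon}q\Big|\le\frac2\beta+\frac{\|\rho'\|^2}{2\beta}\le\frac2\beta+\frac1{\beta^2}.$$
On the other hand $\Gamma(0)\ge0$, so (8) gives $\epsilon\rho'(0-)^2\ge1-2H$. By the choice of $\beta_1$ this contradicts $J>0$. Hence $J=0$. ∎

## 5. The operator governing the tail

Let $\mathcal A_V=\Lambda+V\mathbf 1_{x>0}$ and $\mathcal A=\mathcal A_1$. Note that $\mathcal A_V[U(V\cdot)]=V(\mathcal AU)(V\cdot)$.

**Lemma 6.** *There are positive functions $G,Z,W$, smooth away from $0$, each satisfying $|xU'|+|x^2U''|\le CU$, with the following properties.*

*(i) $\mathcal AG=\delta_0$. Near $0$, $G=\frac1\pi\log\frac1{|x|}+O(1)$. Also $G\sim(\pi|x|)^{-1/2}$ at $-\infty$ and $G\asymp x^{-3/2}$ at $+\infty$.*

*(ii) $\mathcal AZ=0$, $Z'=-G$ and $Z(0)=1$. Also $Z\sim2(|x|/\pi)^{1/2}$ at $-\infty$ and $Z\asymp x^{-1/2}$ at $+\infty$.*

*(iii) $W\le\min(G,Z)$, $W\sim G$ at $\pm\infty$, and $\mathcal AW>0$ away from $0$. For every $X$ there is $k>0$ such that*
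$$\mathcal AW\ge k\,\omega(x)\quad(0<|x|\le X),\qquad \omega(x):=|x|^{-1}\log^{-3}(2+1/|x|).$$

*Proof.* We use the standard Wiener–Hopf factor of $1+|\xi|$ (compare [8]):
$$\psi(s)=\exp\Big(\frac1\pi\int_0^\infty\frac{\log(1+st)}{1+t^2}\,dt\Big),\qquad s\in\mathbb C\setminus(-\infty,0].$$
It satisfies $\log\psi(s)=O(|s|\log(2/|s|))$ for $|s|\le1$, and
$$\psi(s)=\sqrt s\,\psi(1/s),\qquad \psi(i\xi)\psi(-i\xi)=1+|\xi|.$$
By analytic continuation, $1/\psi(-t+i0)=\psi(t)/(1+it)$ for $t>0$. Cauchy's formula then shows that $1/\psi$ is the Laplace transform of
$$g(y)=\frac1\pi\int_0^\infty e^{-ty}\frac{t\psi(t)}{1+t^2}\,dt>0 .$$
Thus $\int_0^\infty g=1$, $g=(\pi y)^{-1/2}+O(1)$ near $0$, $g\asymp y^{-2}$ at infinity, and $|y^jg^{(j)}|\le C_jg$. Define
$$G(x)=\pi^{-1/2}\int_{y>\max(x,0)}(y-x)^{-1/2}g(y)\,dy .$$
The asymptotics and derivative bounds for $G$ follow from those for $g$.

We have $\widehat G=(-i\xi)^{-1/2}/\psi(i\xi)$. Hence
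$$\widehat{\Lambda G}=\frac1{\psi(1/(i\xi))},\qquad \widehat{(\Lambda+1)G}=\frac{\psi(-i\xi)}{(-i\xi)^{1/2}}.$$
By the Paley–Wiener theorem, $\Lambda G-\delta_0$ is an $L^2$ function supported in $x\ge0$, and $(\Lambda+1)G$ is supported in $x\le0$. So $\Lambda G=\delta_0-G\mathbf 1_{x>0}$. Letting $\xi\to0$ gives $\int_0^\infty G=1$.

Put $Z(x)=\int_x^\infty G$. Then $(\mathcal AZ)'=-\mathcal AG+Z(0)\delta_0=0$, and $\mathcal AZ\to0$ at $+\infty$. This proves (ii).

For (iii) we take a concave homogeneous function of the two solutions, as in [9]. Let $W=GZ/(G+Z)$ and $r=G/Z$. Subtracting from $W$ the linear combination of $G$ and $Z$ tangent to it at $x$ gives
$$\mathcal AW(x)=\frac1\pi\int\frac{Z(y)\,(r(y)-r(x))^2}{(1+r(x))^2(1+r(y))\,(x-y)^2}\,dy>0 .$$
Near $0$ we have $r=\frac1\pi\log\frac1{|x|}+O(1)$. For a large fixed $A$ and small $x$, it follows that $|r(y)-r(x)|\ge1$ on $A|x|\le y\le2A|x|$. This gives the lower bound near $0$. Elsewhere it follows by continuity. ∎

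Fix a smooth $\ell\ge0$ that vanishes on $[-1,1]$, equals $\log|x|$ for $x\le-2$, and equals $3+\log x$ for $x\ge2$.

**Lemma 7.** *Let $\alpha=\pm\frac12$. Suppose that $|U|\le C(|x|^\alpha+|x|^{-1/2})$, and that $|U'|\le C|x|^{\alpha-1}$ for $|x|\ge\frac14$. Suppose $|x|^{-\alpha}U$ tends to $f$ at $-\infty$ and to $0$ at $+\infty$.*

*Let $a\in C^2[0,\infty)$ be bounded, with $|a'|+|a''|\le C\varpi$, where either $\varpi=1$ or $\varpi=a$. Put $\tau=\ell(x)/T$ and $\chi(x)=a(\tau)$. Then, for large $T$,*
$$[\Lambda,\chi]U(x)=T^{-1}\langle x\rangle^{\alpha-1}\big(a'(\tau)j(x)+O(\varpi(\tau)/T)\big).\tag{14}$$
*Here $j$ is bounded and independent of $T$, and $j(-\infty)=-\pi\alpha f$. If $\alpha=\frac12$, then $j(+\infty)=f/2$. The bounds depend only on the constants in the hypotheses.*

*Proof.* The commutator equals $\frac1\pi\,\mathrm{p.v.}\!\int(\chi(x)-\chi(y))U(y)(x-y)^{-2}dy$. With $\Delta=\ell(x)-\ell(y)$, Taylor's formula gives
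$$\chi(x)-\chi(y)=a'(\tau)\Delta/T+O\big(\varpi(\tau)T^{-2}\Delta^2e^{|\Delta|/4}\big).$$
For $|x|\le\frac12$ the resulting integrals are nonsingular and bounded. For $|x|\ge\frac12$, substitute $y=|x|s$ and use
$$|\Delta|\le|\log|s||+C,\qquad |U(y)|\le C|x|^\alpha(|s|^{1/2}+|s|^{-1/2}),$$
together with the derivative bounds near $y=x$. This proves (14). By dominated convergence,
$$j(-\infty)=-\frac f\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{s^\alpha\log s}{(1-s)^2}ds,\qquad j(+\infty)=\frac f\pi\int_0^\infty\frac{(3-\log s)s^\alpha}{(1+s)^2}ds .$$
The stated values follow by differentiating (5) and $\int_0^\infty s^\alpha(1+s)^{-2}ds=\pi\alpha/\sin\pi\alpha$ in $\alpha$. ∎

## 6. Stable walls up to the threshold

**Proposition 8.** *For each $\tau_0\in(0,1)$ there are $\epsilon_0>0$ and $C_0\ge1$ with the following property. Let $0<H<1$. Suppose the parabola $\epsilon+\beta^2/\nu^2=Q$ contains a point with*
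$$0<\epsilon_*\le\epsilon_0,\qquad 0\le C_0\beta_*\le H\epsilon_*,\qquad 1-H\ge\exp(-\tau_0\log^2\epsilon_*).$$
*Then there is a stable subsonic wall.*

*Proof.* Let $\beta_0=\beta_*$, and let $\beta_1$ solve $\beta_1=\epsilon(\beta_1)^{3/4}$. Along this arc put
$$L=\log(1/\epsilon),\qquad \delta=\epsilon L^{10}.$$
Then $\epsilon\le\epsilon_0$, $\beta\le\epsilon^{3/4}$ and $1-H\ge e^{-\tau_0L^2}$. Unless stated otherwise, constants depend only on $\tau_0$, and $\epsilon_0$ is chosen last.

**Step 1: the obstacle.** Choose $\tau_1\in(\tau_0,1)$ and $\gamma\in(0,\frac12)$ with $1-\gamma>\tau_1(1+\gamma)^2$. Choose a smooth $a>0$ equal to $(1-\tau/\tau_1)^{-1/2}$ on $[0,\tau_0]$ and to $e^{-\tau}$ for large $\tau$. Set
$$V=(1-\gamma)(1+H),\qquad \lambda=\frac{\pi}{\log(1/\delta)},\qquad \chi=a(\ell/L^2),\qquad U=G+\gamma W,$$
and let $M(x)=\lambda\,(\chi U)(Vx)$.

For $|x|\le1$,
$$M=1-\frac{\log(|x|/\delta)+O(1)}{\log(1/\delta)}.$$
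For $|x|\ge1$ we have $M\le CL^{-1}|x|^{-1/2}$. Hence, for some fixed $A\ge1$, we have $M>1$ on $|x|\le\delta/A$ and $M\le1-1/L$ on $|x|\ge A\delta$. Also $\|M\|\le C$, because $\lambda^2L^2\int a^2\le C$.

Let
$$\Omega_1=\frac\pi2-\frac1L\Big(\frac{|x|}\delta+\frac{x^2}{\delta^2}\Big).$$
Define $\Omega\in(0,\pi/2]$ by $\sin\Omega=\min(M,\sin\Omega_1)$ for $|x|\le2A\delta$, and $\sin\Omega=M$ elsewhere. Since $\sin\Omega_1=1-O(L^{-2})$ on $|x|\le 2A\delta$, we have $\sin\Omega=M$ for all $|x|\ge A\delta$. These obstacles satisfy the hypotheses of Lemma 5, and
$$\cos\Omega\ge kL^{-1}\min(1,|x|/\delta),\qquad \cos\Omega\ge\tfrac12\ \text{ for }|x|\ge\sqrt\delta,\qquad \|\Omega\|\le C.\tag{15}$$
Let $(\rho,\beta)$ be given by Lemma 5.

**Step 2: the contact set is null.** By (12), it suffices to show that $\mathcal N(\rho)>0$ almost everywhere on it.

First consider a contact point with $\rho(x)=\Omega_1(x)$ and $|x|<A\delta$. We have $m\le\sin\Omega_1$ nearby, and $|(\sin\Omega_1)''|\le C(L\delta)^{-2}$. So the region $|y-x|\le A\delta$ contributes at least $-C/(L^2\delta)$ to $\Lambda m(x)$. Moreover $m(x)-m(y)\ge-CL^{-2}$ for all $y$, and $m(x)-m(y)\ge1/(2L)$ for $|y|\ge2A\delta$. Thus $\Lambda m(x)>0$. At almost every such point,
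$$\mathcal N(\rho)\ge\frac{2\epsilon}{L\delta^2}-\frac{C\beta}{L\delta}-1>0 .$$

At the other contact points $m(x)=M(x)$. There $|x|\ge\delta/A$, $N:=\sqrt{1-M^2}\ge k/L$, and $\Lambda m\ge\Lambda M$. Since $|xM'|+|x^2M''|\le CM$,
$$N^{-1}\big(\epsilon|(\arcsin M)''|+\beta|(\arcsin M)'|\big)\le CM\Big(\frac{\epsilon}{N^4x^2}+\frac\beta{N^2|x|}\Big)\le\frac{C_1M}{L^6|x|}.$$
It remains to prove that, at these points,
$$E:=\Lambda M+M-\sigma HM/N>\frac{C_1M}{L^6|x|}.\tag{16}$$
We have
$$E\ge\mathcal A_VM+\gamma M\quad(x>0),\qquad E\ge\mathcal A_VM+(1-H)M-\frac{HM^3}{2N^2}\quad(x<0).$$
With $y=Vx$ and $\tau=\ell(y)/L^2$,
$$\mathcal A_VM(x)=\lambda V\big(\gamma\chi\,\mathcal AW+[\Lambda,\chi]U\big)(y).$$
Lemma 7 applies with $\alpha=-\frac12$, $T=L^2$, $\varpi=a$ and $f=(1+\gamma)/\sqrt\pi$. Take a large constant $X$ and distinguish four regions.

*Region $|y|\le X$.* Here $\mathcal A_VM\ge k\lambda\omega(x)$ and $M\le C\lambda\log(2+1/|x|)$. The right side of (16) is $O(L^{-2}\lambda\omega)$. For $|x|\ge\sqrt\delta$ we have $M^3/N^2=O(\lambda^3\omega)$. For $|x|\le\sqrt\delta$ we have $M^3/N^2\le CL^2=o(\lambda\omega)$. So (16) holds.

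*Region $y\ge X$.* The commutator contributes $O(M/L^2)$, so $\gamma M$ dominates.

*Region $y\le-X$, $\tau\ge\tau_0$.* Here $(1-H)M\ge M/|y|$. All the terms that may be negative are $O(M/(L^2|y|))$.

*Region $y\le-X$, $\tau\le\tau_0$.* Here $a'=a^3/(2\tau_1)$. Let $o(1)$ denote a quantity that is small when $X$ and $L$ are large. Then
$$\mathcal A_VM-\frac{HM^3}{2N^2}\ge\frac{\pi\lambda fa^3}{4L^2|y|^{3/2}}\Big(\frac V{\tau_1}-2H(1+\gamma)^2-o(1)\Big)\ge\frac{kM}{L^2|y|}.$$
The last step uses $2H\le1+H$ and the choice of $\gamma$. This proves (16).

**Step 3: matching the slopes.** We claim that
$$(L^2\delta)^{-1}\le\|\rho'\|^2\le C_0/\epsilon.\tag{17}$$
The lower bound follows from $\rho(\delta)\le\pi/2-1/L$.

For the upper bound, take a cutoff $0\le\vartheta\le1$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\zeta=(m-\vartheta)/\cos\rho$. Then $\zeta(0)=0$, $\|\zeta\|\le C$, and
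$$\zeta'=\frac{1-m\vartheta}{1-m^2}\,\rho'-\frac{\vartheta'}{\cos\rho},\qquad \frac12\le\frac{1-m\vartheta}{1-m^2}\le C .$$
Also $\langle(1+\Lambda)m,m-\vartheta\rangle\ge-C$. Testing (7) with $\zeta$ gives
$$\tfrac\epsilon2\|\rho'\|^2\le C(\epsilon+\beta)\|\rho'\|+C.$$
This proves (17) and fixes $C_0$.

By (17), $\beta\|\rho'\|^2\le H$ if $\beta=\beta_0$, and $\beta\|\rho'\|^2>2$ if $\beta=\beta_1$. Lemma 5 and (13) force $J=0$. We have constructed a wall.

**Step 4: coercivity.** By (15), $n$ vanishes only at $0$ and $p(0)\ne0$. In the notation of (11), put
$$D=\epsilon\|nw'\|^2+\epsilon\|pu\|^2+\langle\Lambda v,v\rangle+\int_0^\infty v^2+(1-H)\int_{-\infty}^0v^2 .$$
On $x<0$ we have $Hu^2/n\le Hv^2+2m^2w^2$. Everywhere,
$$\beta|mpuw|\le\tfrac\epsilon2p^2u^2+\tfrac{\beta^2}{2\epsilon}m^2w^2.$$
Hence $S[u]\ge D/2-3\|mw\|^2$.

By (6) and Sobolev embedding, $\int v^2/\langle x\rangle+\|v\|_{L^{20}(-1,1)}^2\le CD$. In particular $\int_{|x|<r}v^2\le Cr^{9/10}D$ for $r\le1$. Apply the inequality $\int f^2\le4\int x^2f'^2$ to a cutoff of $w$, and use (15). This gives
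$$\int_{|x|<\delta}w^2\le C\int_{|x|<2\delta}x^2w'^2+C\int_{\delta<|x|<2\delta}w^2\le C\Big(\frac{L^2\delta^2}\epsilon+L^4\delta^{9/10}\Big)D\le\epsilon^{4/5}D.\tag{18}$$
Since $w=v/n^2$, we also have
$$\int_{\delta<|x|<\sqrt\delta}w^2\le CL^4\delta^{9/20}D,\qquad \int_{|x|>\sqrt\delta}m^2w^2\le16\int M^2v^2\le CL^{-2}D.$$
Thus $S[u]\ge D/4$.

Next, $u'=nw'-mpw$, and $\|p\|_\infty\le C/\epsilon$ by (4). Using (18) for $|x|<\delta$ and (15) elsewhere, we obtain $\|u'\|^2\le C\epsilon^{-6/5}D$. Moreover $|\langle u,p\rangle|=|\int\sigma\rho u'|\le C\|u'\|$. By (3) and (17), the last term in (10) has size at most
$$C\|p\|^{-3}\|u'\|^2\le C(L^2\delta)^{3/2}\epsilon^{-6/5}D=o(D).$$
So $S[f]\ge D/8$. For the fixed wall, $D$ controls $\|u'\|^2+\|nu\|^2$, and hence $\|u\|_{H^1}^2$. Proposition 4 gives stability. ∎

### Proof of Theorem 2(b)

Under the scaling $x=\sqrt\epsilon\,y$, equation (2) becomes
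$$-\phi''+b\phi'+n(1+\kappa\Lambda)m=Hm,\qquad \kappa=\epsilon^{-1/2},\quad b=\beta/\sqrt\epsilon.\tag{19}$$
Identities (10) and (11) hold for (19), with $\kappa\Lambda$ in place of $\Lambda$.

By [5, Theorem 1], for $\kappa>0$ the energy $\|\phi'\|^2+\langle(1+\kappa\Lambda)m,m\rangle$ has a unique minimizer $\phi_\kappa$ joining $0$ to $\pi$ with $\phi_\kappa(0)=\pi/2$. It is smooth and strictly increasing. For $\kappa=0$ the minimizer is $\phi_0=2\arctan e^y$. Uniqueness for ODEs gives $\phi_\kappa'(0)>0$. Then (10) and (11) give $S[f]\ge\int(p^2+n^2)u^2\ge k\|u\|^2$, and Gårding's inequality gives (9).

The map $\kappa\mapsto\phi_\kappa-\phi_0\in H^2$ is continuous. Indeed, a weak limit of minimizers is the minimizer, convergence of the energies gives convergence in $H^1$, and (19) upgrades this to $H^2$.

At each $\phi_\kappa$, the linearization $(u,b)\mapsto Su+bp$ is an isomorphism from $\{u\in H^2:u(0)=0\}\times\mathbb R$ onto $L^2$. Fix $\epsilon_1>0$ and apply the implicit function theorem along the compact curve $0\le\kappa\le\epsilon_1^{-1/2}$. For $H\le H_1(\epsilon_1)$ we obtain solutions $(\phi,\beta)$ of (2) that depend continuously on $\epsilon\in[\epsilon_1,\infty)$ and satisfy (9).

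These solutions satisfy $0<\phi<\pi$. Otherwise $m$ has a global minimum $-\mu\le0$, with $\mu$ small. At that point $\Lambda m<0$, while (19) gives
$$\kappa n^2\Lambda m\ge\mu(n^2-Hn).\tag{20}$$
The right side is nonnegative, a contradiction.

The case $H=0$ is now proved, so let $0<H\le\frac12$. Take $\epsilon_0,C_0$ from Proposition 8 with $\tau_0=\frac12$, and assume $\epsilon_0\le e^{-2}$. That proposition finishes the proof unless $Q>\epsilon_0$ and $\nu\sqrt{Q-\epsilon_0}>H\epsilon_0/C_0$. Assume these two inequalities.

In the original variables, the static minimal energy tends to $0$ as $\epsilon\to0$, because points have zero $H^{1/2}$ capacity. Since $2=\int mp\le\|m\|\|p\|$, we can fix an absolute $\epsilon_1\le\epsilon_0$ at which the static wall has $\|p\|^2>4C_0/\epsilon_0$. For $H$ below an absolute constant, (3) then gives $\beta<H\epsilon_0/C_0$ at $\epsilon=\epsilon_1$.

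Along the family of solutions, $\epsilon+\beta^2/\nu^2$ is therefore less than $Q$ at $\epsilon=\epsilon_1$ and greater than $Q$ at $\epsilon=Q$. At a point of equality we have a stable wall. ∎

### Proof of Theorem 1(a)

By Theorem 2(b) we may assume $H\ge H_0$. Take $\tau_0=1-\gamma/2$ and $\epsilon_*=\min(Q,C_0\nu\sqrt Q/H)$. Then $C_0\beta_*\le H\epsilon_*$ and $\epsilon_*\le C_0\eta/H_0$. So Proposition 8 applies when $\eta$ is small. ∎

## 7. Nonexistence

We use the test-function method of [10], with a test function chosen to give the sharp constant. Given a wall, translate it so that $0$ is the first point where $\phi=\pi/2$. Put
$$\rho=\min(\phi,\pi-\phi),\qquad w=\int_0^m\sqrt{1-s^2}\,ds=\tfrac12(\rho+m|n|).$$
Then $w\le m\le\rho\le2w$. As $w$ is a concave function of $m$, the Córdoba–Córdoba inequality [11] gives $\Lambda w\ge|n|\Lambda m$. On $x<0$ we have $m(1-n)\ge w^3/2$. So (2) implies
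$$\Lambda w-\epsilon\rho''+\beta\rho'\ge\tfrac12w^3+(H-1)m\qquad(x<0).\tag{21}$$
If $\epsilon\ge0$ and $H\le1$, multiply (2) by $\operatorname{sgn}n$ and use Kato's inequality $\rho''\le(\operatorname{sgn}n)\phi''$. Since $m+m|n|\le2w$, we get, in distributions on $\mathbb R$,
$$\mathcal A_2w-\epsilon\rho''+\beta\rho'\ge\big(\tfrac12w^3-2(1-H)w\big)\mathbf 1_{x<0}.\tag{22}$$

### Proof of Theorem 2(c)

Let $\zeta\in C_c^\infty(-\infty,0)$ be nonnegative, and positive exactly on an open interval. The function $\Lambda\zeta+2|\beta\zeta'|+2|\epsilon\zeta''|$ is continuous, and it is negative outside that interval. Hence it is at most $C\zeta$.

Testing (21) with $\zeta_X=\zeta(\cdot/X)$, $X\ge1$, gives $(H-1)\int w\zeta_X\le CX^{-1}\int w\zeta_X$. This is false for large $X$. ∎

**Proposition 9.** *For each $\tau_0>1$ there is $d_0>0$ such that every wall with $0<H\le1$, $\epsilon\ge0$ and $d:=\max(\epsilon,\beta)\le d_0$ satisfies $1-H>\exp(-\tau_0\log^2d)$.*

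*Proof.* Put $L=\log(1/d)$ and suppose $1-H\le e^{-\tau_0L^2}$. Fix $\tau_1\in(1,\tau_0)$ and a small $\gamma>0$. Constants may depend on $\gamma$, and $o(\cdot)$ refers to $d\to0$.

**Step 1: the core forces a logarithmic tail.** There is $k>0$ such that $m\ge1-\gamma$ on $|x|\le\delta:=kd$. This follows from (3) if $d=\beta$, and from (4) if $d=\epsilon$.

The fundamental solution of $\Lambda+1$ is
$$K(x)=\frac1\pi\int_0^\infty\frac{te^{-t}}{t^2+x^2}\,dt=\frac1\pi\int_0^\infty\frac{te^{-t|x|}}{1+t^2}\,dt .$$
It is convex away from $0$ and satisfies $|xK'|\le2K$ and $K\le x^{-2}$. Near $0$ it equals $\frac1\pi\log\frac1{|x|}+O(1)$. Let $\mu_r$ be a standard mollifier supported in $[-r/2,r/2]$. Put
$$K_{V,r}=K(V\cdot)*\mu_r,\qquad h_{V,r}=(1-\gamma)\frac{K_{V,r}}{\max K_{V,r}}.$$
Then $(\Lambda+V)K_{V,r}=\mu_r$ and $\max K_{V,r}=\frac1\pi\log\frac1r+O_V(1)$.

We claim that $m\ge\underline m:=h_{V,\delta}$ for a large fixed $V$. Suppose $m-\underline m$ has a negative minimum at $x$. Then $|x|>\delta$, and at $x$ we have
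$$n^2\ge\gamma,\qquad m''\ge0,\qquad |m'|\le4\underline m/\delta,\qquad \Lambda m\le-V\underline m.$$
But (2) gives
$$n^2\Lambda m=\epsilon(m''+mp^2)-\beta m'+mn(H-n)\ge-(4/k+2)\underline m .$$
This is impossible if $\gamma V>4/k+2$, which proves the claim.

Take $r=d^\gamma$ and $h=h_{2,r}$. On $|x|\le r$ the claim gives $m\ge\gamma(1-\gamma)-o(1)$, and hence $w\ge\gamma(1-2\gamma)$. Therefore
$$\int w\,(\Lambda+2)h\ge(1-4\gamma)\frac\pi L.\tag{23}$$

**Step 2: the test function.** On $[0,1]$ let
$$a(\tau)=\frac{(1+\gamma-\tau)^{3/2}-\gamma^{3/2}}{(1+\gamma)^{3/2}-\gamma^{3/2}}.$$
Extend $a$ to a smooth, nonincreasing, eventually constant function. Using $a$ as the integration variable, one finds
$$I:=\int_0^1|a'|^{3/2}a^{-1/2}\,d\tau\longrightarrow(3/2)^{3/2}\qquad(\gamma\to0).$$
Put $T=\tau_1L^2$, $\chi=a(\ell/T)$ and $Z_2=Z(2\cdot)$. Then $\mathcal A_2Z_2=0$, and $Z_2\sim f|x|^{1/2}$ at $-\infty$ with $f=\sqrt{8/\pi}$.

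We have $Z_2-h\ge\gamma$ on $x\le0$. Also $Z_2>h$ on $x>0$, since $Z_2(0)=1$ and $h\le C/(Lx^2)$ away from $0$. Define
$$\zeta=\chi_+(Z_2-h).$$
This is a nonnegative $H^1$ function with compact support. Outside its support $\Lambda\zeta\le0$. Where $\zeta>0$,
$$\mathcal A_2\zeta\le-(\Lambda+2)h+2\chi h\mathbf 1_{x<0}+[\Lambda,\chi](Z_2-h).$$

By Lemma 7, $[\Lambda,\chi]h=O(T^{-1}\langle x\rangle^{-3/2})$ uniformly in $r$. Note that $a'\le-k$ on $[0,1]$. So for a large fixed $X$, on the support of $\zeta$, the full commutator is:

- nonpositive for $x\ge X$, because $j(+\infty)>0$;
- $O(1/T)$ for $|x|\le X$;
- at most $(1+\frac\gamma2)\frac{\pi f}{2T}|a'|\,|x|^{-1/2}$ for $x\le-X$.

**Step 3: the remaining linear terms.** Test (22) with $\zeta$. If $\epsilon>0$, split the term $\epsilon\int\rho'\zeta'$ at $|x|=\epsilon$. Use $|\rho'|\le C/\epsilon$ inside, and integrate by parts outside. The corners of $\zeta$ at the ends of its support are convex, so they contribute with a favorable sign. By the derivative bounds on $Z$ and $h$,
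$$\epsilon\int\rho'\zeta'\le C\epsilon\big(\log(1/\epsilon)+r^{-2}\big)=o(1/L).$$
The terms containing $\beta$ and $1-H$ contribute $o(1/L)$ on $x\ge-X$. On $-e^T\le x\le-X$ their integrands are at most
$$C\big(d+(1-H)e^T\big)|x|^{-1/2}w=o(1/T)\,|x|^{-1/2}w.$$
Set $q=(1+\gamma)\frac{\pi f}{2T}|a'|\,|x|^{-1/2}$. Together with (23), these estimates give
$$(1-4\gamma)\frac\pi L\le o(1/L)+\int_{x<0}\Big(2\chi_+hw-\frac\gamma2\zeta w^3\Big)+\int_{-e^T}^{-X}\Big(qw-\frac{1-\gamma}2\zeta w^3\Big).$$

**Step 4: optimization.** We use
$$\sup_{w\ge0}\big(qw-\tfrac12zw^3\big)=(2/3)^{3/2}q^{3/2}z^{-1/2}.$$
The first integral is at most $C\int h^{3/2}=O(L^{-3/2})$. In the second, $\zeta\ge(1-\gamma)fa|x|^{1/2}$. Since $(\pi/2)^{3/2}f=\pi$, we obtain
$$(1-4\gamma)\frac\pi L\le o(1/L)+\frac{(1+\gamma)^{3/2}}{1-\gamma}\Big(\frac23\Big)^{3/2}I\,\frac{\pi}{\sqrt{\tau_1}\,L}.$$
As $\tau_1>1$, this is false for small $\gamma$ and then small $d$. ∎

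The next lemma excludes walls whose core is not thin.

**Lemma 10.** *There is no sequence of walls with $H\to1$, $\beta\to0$, $|\epsilon|\le B$ and $\int_{-1}^1m\ge k>0$.*

*Proof.* For small $s>0$ let $\zeta_0=(y_-^{1/2-s}-\frac12y_-^{1/2})_+$. Its support is $[-R,0]$, where $R=2^{1/s}$. By (5),
$$\Lambda\zeta_0\le q:=Cs|y|^{-1/2-s}\mathbf 1_{(-R,0)}.$$
Moreover
$$\int\sup_{0\le t\le1}\big(qt-\tfrac14\zeta_0t^3\big)dy\le Cs+Cs^{3/2}\int_1^R\big(y^{-s}-\tfrac12\big)^{-1/2}\frac{dy}y\le C\sqrt s .$$
Let $\zeta_1=\zeta_0*\mu$, where $\mu$ is a fixed smooth probability density supported in $[-3,-2]$. By averaging, the last bound also holds with $(\Lambda\zeta_1)_+$ and $\zeta_1$ in place of $q$ and $\zeta_0$. Also $\Lambda\zeta_1\le-k$ on $[-1,1]$, uniformly in $s$.

Test (21) with $\zeta_1(x/X)$, $X\ge1$, and pass to the limit along the sequence. This gives
$$k\le CX\sqrt s+\int\sup_{0\le t\le1}\big(2B|\zeta_1''|t-\tfrac14X^2\zeta_1t^3\big)\,dy .$$
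As $s\to0$, $\zeta_1$ tends pointwise to $\zeta_*=\frac12y_-^{1/2}*\mu$, and $\zeta_1''\to\zeta_*''$ in $L^1$. Let $s\to0$ and then $X\to\infty$. The right side tends to $0$ by dominated convergence, a contradiction. ∎

### Proof of Theorem 1(b)

Suppose there is a sequence of counterexamples with $\eta\to0$. By Theorem 2(c), $H\le1$, and so $H\to1$. We pass to subsequences freely.

*Case $\epsilon\ge0$.* Here $\beta\le\nu\sqrt Q\to0$. The relation $Q=\epsilon+\beta^2/\nu^2$ gives $\max(\epsilon,\beta)\ge\eta/2$. If $\epsilon\to0$, Proposition 9 with $\tau_0=1+\gamma/2$ gives a contradiction. If $\epsilon\ge k$, then (4) bounds $p$, and Lemma 10 gives a contradiction.

*Case $\epsilon<0$ bounded, $\nu\to0$.* Here $\beta\to0$, and (8) gives $\Gamma(0)\le\frac12$. The integrand defining $\Gamma(0)$ is nonnegative, since $m(0)=1$. If $\int_{-1}^1m\to0$, Fatou's lemma would give $\Gamma(0)\to\infty$. So Lemma 10 again gives a contradiction.

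*Case $\epsilon\to-\infty$, $\nu\to0$.* Here $\beta|\epsilon|^{-1/2}\to0$. By (4), $\beta p$ and $\Lambda m$ tend to $0$ uniformly. So $\phi(|\epsilon|^{1/2}y)$ converges locally to a solution of
$$\phi''=\sin\phi\,(1-\cos\phi),\qquad 0\le\phi\le\pi,\qquad \phi(0)=\pi/2,$$
on $\mathbb R$. This solution is bounded and convex, hence constant. But $\phi''(0)=1$. ∎

## 8. Proof of Theorem 3

We solve (19) for small $\kappa>0$, with all constants uniform in $H\in[0,1)$. At $\kappa=0$ it has the solution $\phi_0=2\arctan e^y$, $b=H$. For this solution $\phi_0'=m_0=\operatorname{sech}y$ and $n_0=-\tanh y$. The linearization factorizes as
$$\mathcal L_0=(-\partial+H-n_0)(\partial-n_0).$$
We use the norm $\|\varphi\|_X=\|\varphi\|+\|\langle y\rangle\varphi'\|+\|\langle y\rangle\varphi''\|$. It satisfies $\langle y\rangle\varphi^2\le C\|\varphi\|_X^2$.

**The linear problem.** We claim that $\mathcal L_0\varphi+b_1m_0=f$, $\varphi(0)=0$, has a solution, linear in $f$, with
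$$\|\varphi\|_X+|b_1|\le C\|\langle y\rangle f\|.$$
Let $z=e^{-Hy}m_0\le2$. Choose $b_1$ so that $\tilde f=f-b_1m_0$ satisfies $\int z\tilde f=0$. The function $g=-z^{-1}\int_{-\infty}^yz\tilde f$ solves $-g'+(H-n_0)g=\tilde f$. It obeys
$$|g(y)|\le2\int_y^\infty e^{y-t}|\tilde f|\,dt\quad(y>0),\qquad |g(y)|\le2\int_{-\infty}^ye^{-(1-H)(y-t)}|\tilde f|\,dt\quad(y<0).$$
Hardy's and Young's inequalities bound $\|g\|$, $\|\langle y\rangle g\mathbf 1_{y>0}\|$ and $(1-H)\|\langle y\rangle g\|$ by $C\|\langle y\rangle f\|$. The equation for $g$ then bounds $\|\langle y\rangle g'\|$.

Put $\varphi=m_0\int_0^yg/m_0$. The kernel of this integral is at most $2e^{-|y-t|}$. Applying this bound also to $(\partial-n_0)\varphi'=g'-m_0^2\varphi$ proves the claim.

**Existence.** With $\phi=\phi_0+\varphi$ and $b=H+b_1$, equation (19) becomes
$$\mathcal L_0\varphi+b_1m_0=-b_1\varphi'-R(\varphi)-\kappa n\Lambda m.$$
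Here $R(0)=0$ and $|\partial_\varphi R|\le C(m_0+|\varphi|)|\varphi|$. By Plancherel's theorem, $\|y\Lambda m\|=\|ym'\|$. The contraction principle therefore gives a solution, continuous in $\kappa$, with $\|\varphi\|_X+|b_1|\le C\kappa$.

Suppose $m$ has a global minimum $-\mu\le0$. At that point (20) gives $\kappa n^2\Lambda m\ge-\mu^3$, so $\mu>0$. Since $m\ge-C\kappa\langle y\rangle^{-1/2}$, we have $m\ge-\mu/2$ outside an interval of length $C\kappa^2/\mu^2$. Hence $\Lambda m\le-k\mu^3/\kappa^2$ at the minimum. This is a contradiction for small $\kappa$. So $0<\phi<\pi$.

**Coercivity.** Let $S_0$ be the form $S$ at $\kappa=0$, and put $\|f\|_*^2=\|f'\|^2+\int(1-Hn_0)f^2$. For $u(0)=0$, identity (11) gives $S_0[u]\ge\int(1-Hn_0)u^2$. Also
$$S_0[u]=\|u\|_*^2-2\int m_0^2u^2,\qquad m_0^2\le2(1-Hn_0).$$
Hence $\|u\|_*^2\le5S_0[u]$.

Put $I_1=\int m_0u$ and $I_2=\int m_0(1-Hn_0)u$. By Cauchy–Schwarz, $I_2^2\le2S_0[u]$. So for $f\perp m_0$, identity (10) gives
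$$S_0[f]=S_0[u]+I_1(I_1-I_2)\ge S_0[u]-I_2^2/4\ge S_0[u]/2 .$$
It follows that $S_0[f]\ge k\|f\|_*^2-C\langle f,m_0\rangle^2$ for all $f\in H^1$.

Now let $f\perp p$, where $p=m_0+\varphi'$. Then $|\langle f,m_0\rangle|=|\langle f',\varphi\rangle|\le C\kappa\|f\|_*$. From $|\varphi|\le C\kappa\langle y\rangle^{-1/2}$ and $|\Lambda m|\le C\langle y\rangle^{-1/2}$ we get
$$S[f]\ge S_0[f]+\kappa\langle\Lambda(nf),nf\rangle-C\kappa\int m_0f^2-C\kappa^2\int\frac{f^2}{\langle y\rangle}.$$
We have $\int m_0f^2\le C\|f\|_*^2$. By (6), the last integral is at most $C\langle\Lambda(nf),nf\rangle+C\|f\|_*^2$. So $S[f]\ge k\|f\|_*^2$ for small $\kappa$. Since $H<1$, this gives (9).

**The speed.** We have solutions for all $\epsilon\ge\epsilon_2$, where $\epsilon_2$ is an absolute constant, and $|b|\le2$. It remains to solve $\epsilon(1+b^2/\nu^2)=Q$. If $\eta$ is large, then $Q\ge2\epsilon_2$ and $\nu^2Q\ge8\epsilon_2$. The left side is then at most $Q$ at $\epsilon=\epsilon_2$ and at least $Q$ at $\epsilon=Q$. The intermediate value theorem gives a wall, and it is stable by Proposition 4. ∎
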